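\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
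\newcommand{\shD}{\mathcal{D}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\foh}{\mathfrak{h}}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\title{On the Chow theory of Quot schemes over curves and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the projectivization formula for integral Chow groups from quotients of length one to quotients of any finite length. We prove it for two-term complexes on a smooth family of curves and for two-term complexes of projective modules over any quiver, whenever the ranks in the formula are non-negative. The base may be singular, and nothing is assumed about degeneracy loci. The formula fails in relative dimension at least two and for singular curves. We give applications to parabolic Hilbert schemes and to quiver Grassmannians.
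\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma\colon\sF\to\sE$ be a map of vector bundles on a scheme $X$, with $r=\rank\sE-\rank\sF\ge0$, and put $\sG=\Coker\sigma$ and $\sK=\Coker\sigma^\vee$. If $\sigma$ is injective, then $\sG$ has homological dimension $\le1$ and $\sK=\sExt^1(\sG,\sO_X)$. Jiang's projectivization formula \cite[Theorem 4.1]{J19} reads
\begin{equation}\label{eqn:proj}
\CH_k(\PP(\sG))\simeq\CH_{k-r}(\PP(\sK))\oplus\bigoplus_{i=0}^{r-1}\CH_{k-i}(X).
\end{equation}
It is proved there for Cohen--Macaulay $X$ in two cases: when all degeneracy loci have the expected codimension, and when a weaker codimension bound holds and both projectivizations are smooth and quasi-projective. The formula was extended to Grassmannians of $\sG$ by Jiang \cite{J20}, under expected dimension conditions, and by Jiang--Li--Zhao \cite{JLZ}, when all the Grassmannians are smooth of expected dimension. For derived categories and $K_0$ of Grassmannians over an arbitrary base, see \cite{JZ} and the references there.

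These results concern quotients of the fibres of $\sG$, which are vector spaces. If $\sG$ lives on a smooth family of curves $C\to X$, then $\PP(\sG)$ is also the first of the relative Quot schemes $\Quot(\sG,d)$ of quotients of length $d$. Toda \cite{Tod} found a semiorthogonal decomposition for their derived enhancements, for projective families over a smooth complex base. Such a decomposition gives information on Chow groups only after tensoring with $\QQ$ and forgetting the grading.

We prove the integral, graded formula in every length, over any base. We also prove it with the curve replaced by the path algebra of an arbitrary quiver. In that case $d$ and $r$ are vectors, $\chi$ is the Euler form, and symmetric powers are replaced by noncommutative Hilbert schemes $\Hilb(s,f)$, which parametrize the quotients of dimension $f$ of the projective module of rank $s$.

\begin{theoremstar}[See Theorem \ref{thm:main}]
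Let the ground field be arbitrary, and let $k\in\ZZ$.
\begin{enumerate}[leftmargin=*]
\item[(A)] Let $C\to X$ be a smooth quasi-projective family of curves, with relative symmetric powers $C^{(f)}$. Consider a perfect complex of rank $r\ge0$ on $C$ that is locally of the form $\sigma\colon\sF\to\sE$. Then
\[
\CH_k(\Quot(\sG,d))\simeq\bigoplus_{e+f_0+\dots+f_{r-1}=d}
\CH_{k-re-\sum if_i}\big(\Quot(\sK,e)\times_XC^{(f_0)}\times_X\dots\times_XC^{(f_{r-1})}\big).
\]
\item[(B)] Let $\sigma\colon\sF\to\sE$ be a family of maps of projective modules over a finite quiver, parametrized by a quasi-projective scheme $X$. Define $s(e)$ by $s(e)\cdot f=r\cdot f-\chi(e,f)+\chi(f,e)$. Then
\[
\CH_k(\Quot(\sG,d))\simeq\bigoplus_{e+f=d}\CH_{k-r\cdot e+\chi(f,e)}\big(\Quot(\sK,e)\times\Hilb(s(e),f)\big)
\]
whenever the right side is defined, that is, whenever $s(e)$ is non-negative on the support of $f$ in each term with $\Quot(\sK,e)\neq\emptyset$.
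\end{enumerate}
\end{theoremstar}

The Quot schemes here are the classical ones, and they may be singular and of any dimension. When all the schemes in a formula are smooth and projective, it holds for integral Chow motives (Corollary \ref{cor:motive}). The case $d=1$ of (A) contains \eqref{eqn:proj}, and (B) for the quiver with one vertex and no arrows contains the Grassmannian formula. For a non-symmetric quiver the rank $s(e)$ changes from one summand to the next. On the level of point counts, (B) is a Hall algebra identity of the kind found in \cite{ER,Nag}.

Neither hypothesis on the fibres in (A) can be dropped. Already for $r=1$ and $d=2$, the formula fails on $\PP^m$ for every $m\ge2$ and on every singular integral plane curve (Proposition \ref{prop:sharp}).

The two parts need different approaches. For (A) we replace $\sF$ by $\sF\oplus\sO^{\oplus r}$. This keeps $\sG$, turns $\sK$ into $\sK\oplus\sO^{\oplus r}$, and makes the two Quot schemes a base change of a small flop (\S\ref{sec:flop}). For (B) a version of Cayley's trick (\S\ref{sec:Cayley}) moves the problem to smooth moduli spaces of framed representations, much as Koszul duality does in \cite{Tod}. We compare these spaces one stratum at a time, using Euler classes of normal bundles. These classes play the role of the intersection forms of \cite{dCM1,JMW}.

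\subsection*{Applications}
\begin{enumerate}[leftmargin=*]
\item {\em Parabolic Hilbert schemes, \S\ref{sec:par}.} For a smooth curve $\ell$ on a smooth surface $S$, we express the integral Chow groups and motives of the parabolic Hilbert schemes of depth one through the Hilbert schemes of $S$ and the symmetric powers of $\ell$. With rational coefficients they were computed in the appendix to \cite{dCM2}.
\item {\em Quiver Grassmannians, \S\ref{sec:AR}.} We relate the Chow groups of the quiver Grassmannians of a representation to those of its Auslander--Reiten translate.
\end{enumerate}

\subsection*{Convention}
Schemes are separated and of finite type over a field $\kk$. Chow groups have integer coefficients, and $A^*(P\to V)$ is the bivariant Chow group of \cite[Chapter 17]{Ful}. The scheme $\PP(\sG)$ parametrizes quotients, and $\Tot(\sV)$ is the total space whose sections are those of $\sV$. Pullbacks of sheaves are left implicit. Motives are covariant, so that $\CH_k(\foh(X)(i))=\CH_{k-i}(X)$.

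\section{Preliminaries}

\subsection{Relative correspondences}\label{sec:corr}
For schemes $V,V'$ proper over $B$, put
\[
\Corr_B(V,V')=A^*(V\times_BV'\to V).
\]
Bivariant product followed by pushforward makes this an additive category, in which disjoint unions are direct sums. Base change along any $B'\to B$ is a functor. A correspondence induces maps $\CH(V\times_BB')\to\CH(V'\times_BB')$, and these commute with proper pushforward, flat pullback and Gysin maps in $B'$. We use three standard facts.

\begin{enumerate}[leftmargin=*,label=(C\arabic*)]
\item\label{C1} If $V\to X$ is smooth of relative dimension $N$, then $A^p(P\to V)\simeq A^{p-N}(P\to X)$ for any $P\to V$ \cite[Proposition 17.4.2]{Ful}. So for varieties smooth over $\kk$ we have $\Corr_B(V,V')=\CH(V\times_BV')$, with the usual convolution \cite{CH}. A $B$-morphism $g$ of such varieties gives correspondences $g_*$ and $g^*$.
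\item\label{C2} If $\iota$ is a closed embedding of smooth varieties, then $\iota^*\iota_*$ is multiplication by the top Chern class of the normal bundle.
\item\label{C3} For smooth $V,V'$, restriction of correspondences to an open set $B^\circ\subset B$ is surjective. If the points over $B\setminus B^\circ$ form smooth subvarieties $\iota\colon V_0\to V$ and $\iota'\colon V_0'\to V'$, then the kernel is $\iota'_*\circ\Corr_B(V_0,V_0')\circ\iota^*$. This is the excision sequence for $V\times_BV'$.
\end{enumerate}

\subsection{Quot schemes on curves}\label{sec:curves}
Let $C\to X$ be smooth and quasi-projective of relative dimension one. The scheme $C^{(d)}=\Hilb^d(C/X)$ is smooth over $X$ of relative dimension $d$, and carries a universal divisor $D\subset C\times_XC^{(d)}$. We write $\pr$ for any base change of $C\to X$.

A flat family $T$ of sheaves of length $d$ is a quotient of the rank $d$ bundle $\pr^*\pr_*T$, and the kernel is locally free of rank $d$. The determinant of its inclusion defines a relative divisor $\dv T$ of degree $d$. This divisor is additive in short exact sequences, and its ideal kills $T$ by Cramer's rule. For a coherent sheaf $\sG$ on $C$ we obtain a morphism
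\[
\dv\colon\Quot(\sG,d)\to C^{(d)}.
\]
It is proper, since $\Quot(\sG,d)$ is closed in the Grassmannian of $\pr_*(\sG|_D)$.

If $\sE$ is locally free of rank $n\ge1$, then $\Quot(\sE,d)$ is smooth over $X$ of relative dimension $nd$. The geometric fibres of $\dv$ then have dimension $\le(n-1)d$, because composition series with prescribed supports form a tower of $d$ bundles with fibre $\PP^{n-1}$.

\subsection{Noncommutative Hilbert schemes}\label{sec:quiver}
References are \cite{King,ER}. Let $Q$ be a finite quiver with vertex set $I$; loops and cycles are allowed. Let $A=\kk Q$. Left $A$-modules are representations of $Q$, and $A\varepsilon_i$ is spanned by the paths starting at $i$. For $e,f\in\ZZ^I$ put
\[
e\cdot f=\sum_ie_if_i,\qquad\chi(e,f)=e\cdot f-\sum_{i\to j}e_if_j,\qquad|e|=\sum_ie_i.
\]
We order $\ZZ^I$ componentwise. Every family $T$ of representations has the standard resolution
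\begin{equation}\label{eqn:std}
0\to\bigoplus_{i\to j}A\varepsilon_j\otimes T_i\to\bigoplus_iA\varepsilon_i\otimes T_i\to T\to0.
\end{equation}

Let $M_f$ be the affine GIT quotient of the space of representations of dimension $f$. Its geometric points are the semisimple representations. The direct sum map $M_e\times M_f\to M_{e+f}$ is finite: both sides are cones under scaling of the arrows, and only the vertex maps to the vertex.

Let $a\in\ZZ^I$ be non-negative on the support of $f$. Then $\Hilb(a,f)$ is the moduli space of representations $T$ of dimension $f$ with an element of $\bigoplus_{f_i>0}T_i^{\oplus a_i}$ whose components generate $T$. It is a GIT quotient by a free action. It is projective over $M_f$, and it is either empty or smooth and irreducible of dimension $a\cdot f-\chi(f,f)$. For $b\in\NN^I$ put $\eu_b=\prod_ic_{\rm top}(T_i)^{b_i}$. We write $\Hilb^{\rm op}$ for the same spaces for the opposite quiver; they map to $M_f$ by duality.

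\begin{lemma}\label{lem:euler}
Let $a,b,f\in\NN^I$, and consider $\eu_b$ on $\Hilb(a,f)$.
\begin{enumerate}
\item If $f\ne0$ and $b\ge a$ on the support of $f$, then $\eu_b=0$.
\item If $b\le a$ on the support of $f$, there are a closed embedding $\kappa\colon\Hilb(a-b,f)\to\Hilb(a,f)$ and a correspondence $\rho$ in the other direction such that, in $\Corr_{M_f}$,
\[
\kappa_*\kappa^*=\eu_b,\qquad\rho\,\kappa_*=\Id,\qquad\kappa^*\rho^t=\Id.
\]
The transpose $\rho^t$ raises dimensions by $b\cdot f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The generators form a nowhere vanishing section of $\bigoplus T_i^{\oplus a_i}$. So $\eu_a=0$, and $\eu_a$ divides $\eu_b$.

(2) The last $b_i$ generators at each vertex form a section of $\bigoplus T_i^{\oplus b_i}$. Its zero scheme is $\Hilb(a-b,f)$, which is empty or has codimension $b\cdot f$. This gives the first identity. On the open set where the other generators already generate $T$, forgetting the last ones is a retraction onto $\Hilb(a-b,f)$ over $M_f$. Let $\rho$ be the closure of its graph. Since $\kappa$ lands in this open set, $\rho\,\kappa_*=\Id$. The third identity is the transpose of the second.
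\end{proof}

\section{Cayley's trick and small flops}

\subsection{Cayley's trick for arbitrary sections}\label{sec:Cayley}
For a scheme $V$ with a function $W$, put
\[
\Phi_k(V,W)=\Coker\big(0^!\colon\CH_{k+1}(V)\to\CH_k(W^{-1}(0))\big).
\]
The next statement replaces \cite[Theorem 3.1]{J19} when the section is not regular. It is a Chow form of dimensional reduction \cite{Dav}, and the blowup argument follows Kiem--Li's construction of the cosection localized Gysin map \cite{KL}.

\begin{proposition}\label{prop:Cayley}
Let $s$ be any section of a rank $n$ bundle $\sV$ on a scheme $S$, with zero scheme $Z$. Let $W$ be the function defined by $s$ on $V=\Tot(\sV^\vee)$. Then pullback to $V|_Z$ followed by pushforward is an isomorphism $\CH_{k-n}(Z)\xrightarrow{\sim}\Phi_k(V,W)$.
\end{proposition}

\begin{proof}
For $S'\to S$ write $\Phi(S')=\Phi_k(V\times_SS',W)$. If $s$ vanishes on $S'$, then $0^!=0$ and $\Phi(S')=\CH_{k-n}(S')$. So we must show that $\Phi(Z)\to\Phi(S)$ is bijective.

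Let $\widetilde S$ be the blowup of $S$ along $Z$, with exceptional divisor $E$. Apply \cite[Example 1.8.1]{Ful} to $V$ and to $W^{-1}(0)$, and take cokernels. This gives an exact sequence
\[
\Phi(E)\to\Phi(Z)\oplus\Phi(\widetilde S)\to\Phi(S)\to0.
\]
It therefore suffices to show that $\Phi(E)\to\Phi(\widetilde S)$ is bijective, so we may assume that $Z$ is a Cartier divisor. Then $s$ spans a subbundle $\sO(Z)\subset\sV$, and $W$ is pulled back along $V\to\Tot(\sO(-Z))$. This map is a torsor under a vector bundle, so pullback along it is bijective on Chow groups. Hence we may assume $\sV=\sO(Z)$.

Now $W^{-1}(0)$ is the union of the zero section $S$ and of $V|_Z$, which meet along $Z$. A class $\beta\in\CH_k(Z)$, placed on the zero section of $V|_Z$, is the pullback of $-Z\cdot\beta$. By \cite[Example 1.3.1(c)]{Ful},
\[
\CH_k(W^{-1}(0))=\big(\CH_k(S)\oplus\CH_{k-1}(Z)\big)\big/\{(\beta,Z\cdot\beta)\mid\beta\in\CH_k(Z)\}.
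\]
The map $0^!$ sends the pullback of $\alpha\in\CH_k(S)$ to $(\alpha,Z\cdot\alpha)$. Indeed, for a subvariety not contained in $Z$ this is the divisor of $W$, and for a subvariety of $Z$ both classes vanish. So the cokernel is $\CH_{k-1}(Z)$.
\end{proof}

\subsection{Small flops}\label{sec:flop}

\begin{definition}\label{def:flop}
A {\em small flop over $X$} consists of proper morphisms of $X$-schemes $Y_+\to H\leftarrow Y_-$ and an open set $H^\circ\subset H$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Y_+$ and $Y_-$ are smooth over $X$ of the same relative dimension $N$;
\item over $H^\circ$, both morphisms are isomorphisms onto the same closed subscheme $U\subset H^\circ$;
\item the fibres over $X$ of $(Y_+\times_HY_+)\setminus U$ and $(Y_-\times_HY_-)\setminus U$ have dimension $<N$.
\end{enumerate}
\end{definition}

Over a point, the next statement is the familiar argument with top-dimensional cycles on a fibre product, as in \cite{dCM2}. We need it over a singular base.

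\begin{proposition}\label{prop:flop}
For a small flop and signs $\epsilon,\delta$, there is a unique class $\gamma_{\epsilon\delta}\in A^0(Y_\epsilon\times_HY_\delta\to Y_\epsilon)$ that restricts over $H^\circ$ to the identity of $U$. The correspondences $\gamma=\gamma_{+-}$ and $\gamma_{-+}$ are inverse to each other. If the base change along $H'\to H$ is again a small flop, over some scheme $X'$, then its class $\gamma$ is the base change of $\gamma$.
\end{proposition}

\begin{proof}
Put $P=Y_\epsilon\times_HY_\delta$. The fibres of $P\setminus U$ over $X$ have dimension $<N$ also when $\epsilon\ne\delta$. To see this, cut a fibre of $H\setminus H^\circ$ into pieces $\Sigma$ over which $Y_\pm$ have constant fibre dimensions $n_\pm$. By (iii) we have $\dim\Sigma+2n_\pm<N$, so $\dim\Sigma+n_++n_-<N$. Consequently:
\begin{itemize}
\item[$(*)$] if $V$ is an $X$-scheme of dimension $\le m$, then $\dim P_V\le m+N$, and an $(m+N)$-cycle on $P_V$ is determined by its restriction to $U_V$.
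\end{itemize}

By \ref{C1}, we seek a class in $A^{-N}(P\to X)$ that extends flat pullback to $U$. By $(*)$ it must send the class of an integral $X$-scheme $V$ to the closure of $[U_V]$. This proves uniqueness.

For existence, take this rule as a definition on cycles. By \cite[Theorem 17.1]{Ful}, we must check that it respects divisors of rational functions, proper pushforward, flat pullback, and the Gysin map of $\{0\}\subset\mathbb A^1$. On $[V]$, each check is an equality of $(m+N)$-cycles on some $P_{V'}$ with $\dim V'\le m$. Here $V'$ is, respectively, a proper closed subset of $V$ outside which the function is a unit, the image of $V$, the preimage of $V$, and the zero scheme of a nonzero function on $V$. (For the zero function both sides vanish.) By $(*)$ each equality can be checked on $U$, where it is a property of flat pullback.

Finally, uniqueness shows that $\gamma_{-+}\gamma_{+-}$ and $\gamma_{+-}\gamma_{-+}$ are identities, and it gives the base change statement.
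\end{proof}

\section{Main results}

We work in one of two settings.
\begin{enumerate}[leftmargin=*]
\item[(A)] $X$ is any scheme and $C\to X$ is as in \S\ref{sec:curves}. We are given a perfect complex $\GG$ on $C$ of Tor-amplitude $[-1,0]$ and rank $r\ge0$, and an integer $d\ge0$. Put $\sG=H^0(\GG)$ and $\sK=H^1(\GG^\vee)$. Locally $\GG$ is a map of bundles $\sigma\colon\sF\to\sE$, and then $\sG=\Coker\sigma$ and $\sK=\Coker\sigma^\vee$.
\item[(B)] $X$ is quasi-projective, $A=\kk Q$ is as in \S\ref{sec:quiver}, and $d\in\NN^I$. We are given bundles $E_i,F_i$ on $X$ of ranks $a_i,b_i$, and an $A\otimes\sO_X$-linear map
\[
\sigma\colon\sF=\bigoplus_iA\varepsilon_i\otimes F_i\longrightarrow\sE=\bigoplus_iA\varepsilon_i\otimes E_i.
\]
Put $r=a-b$, $\sG=\Coker\sigma$ and $\sK=\Coker\sigma^\vee$. The dual is taken over $A\otimes\sO_X$, so $\sK$ is a right module. The $X$-scheme $\Quot(\sG,d)$ parametrizes quotient modules $T$ with $T_i$ locally free of rank $d_i$, and likewise for $\sK$. Define $s(e)\in\ZZ^I$ by
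\[
s(e)\cdot f=r\cdot f-\chi(e,f)+\chi(f,e)\quad\text{for all }f,
\]
and put $\shR=\{e\le d\mid\Quot(\sK,e)\ne\emptyset\}$. We assume that
\begin{equation}\label{eqn:pos}
s(e)\ge0\text{ on the support of }d-e,\quad\text{for all }e\in\shR.
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $k\in\ZZ$. In setting {\rm(A)}, the group $\CH_k(\Quot(\sG,d))$ is isomorphic to
\begin{equation}\label{eqn:A}
\bigoplus_{e+f_0+\dots+f_{r-1}=d}\CH_{k-re-\sum if_i}\big(\Quot(\sK,e)\times_XC^{(f_0)}\times_X\dots\times_XC^{(f_{r-1})}\big).
\end{equation}
In setting {\rm(B)}, it is isomorphic to
\begin{equation}\label{eqn:B}
\bigoplus_{e\in\shR}\CH_{k-r\cdot e+\chi(d-e,e)}\big(\Quot(\sK,e)\times\Hilb(s(e),d-e)\big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The map $\sigma$ need not be injective. If $r<0$ in (A), one applies the theorem to $\GG^\vee[1]$, which exchanges $\sG$ and $\sK$.
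\item Condition \eqref{eqn:pos} says exactly that the Hilbert schemes in \eqref{eqn:B} are defined. For a symmetric quiver, such as that of a free algebra, $s(e)=r$ and the condition holds when $r\ge0$. For any quiver it holds after adding a large enough projective summand to $\sG$, which does not change $\sK$.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:motive}
Write \eqref{eqn:A} or \eqref{eqn:B} as $\bigoplus_\nu\CH_{k-n_\nu}(V_\nu)$. If $\Quot(\sG,d)$ and all $V_\nu$ are smooth and projective, then $\foh(\Quot(\sG,d))\simeq\bigoplus_\nu\foh(V_\nu)(n_\nu)$ as integral Chow motives.
\end{corollary}

\begin{proof}
The constructions below, base changed to $X\times S$, give the isomorphism for every smooth projective $S$. They are induced by bivariant classes and proper pushforwards, so they commute with flat pullback, proper pushforward and Gysin maps in $S$. Hence they commute with correspondences in $S$, and Manin's identity principle \cite{Man} applies.
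\end{proof}

\subsection{First approach: families of curves}
We may assume $d\ge1$. Let $\sE,\sF$ be bundles on $C$ of the same rank $n\ge1$, and put
\[
H=\Tot\big(\pr_*(\sHom(\sF,\sE)|_D)\big)\longrightarrow C^{(d)}.
\]
A point of $H$ is a divisor $D$ with a map $\tau\colon\sF|_D\to\sE|_D$. Let $Y_+\to H$ parametrize the quotients $T$ of $\Coker\tau$ of length $d$ with $\dv T=D$. Define $Y_-$ in the same way from $\Coker\tau^\vee$. Both are proper over $H$. Let $H^\circ$ be the open set where $\tau$ has corank $\le1$ at every point of $D$.

\begin{lemma}\label{lem:small}
These data form a small flop over $X$, with $N=n^2d$.
\end{lemma}

\begin{proof}
By symmetry we treat only $Y_+$. It is the kernel of the surjection of bundles $\pr_*\sHom(\sF,\sE|_D)\to\pr_*\sHom(\sF,T)$ on $\Quot(\sE,d)$. So it is smooth over $X$ of relative dimension $nd+(n^2d-nd)=N$.

Over $H^\circ$, the sheaf $\Coker\tau$ is locally $\sO_D/(\det\tau)$. Since $\sO_D$ is flat of length $d$, any flat quotient of $\Coker\tau$ of length $d$, over any test scheme, is an invertible $\sO_D$-module. Such a quotient exists if and only if $\det\tau=0$ on $D$, and then it is $\Coker\tau$ itself. So $Y_+|_{H^\circ}$ is the closed subscheme $U=\{\det\tau=0\}$. This equation is unchanged by transposition, which proves (ii).

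For (iii) we may take $X$ to be a geometric point. A point of $Y_+\times_HY_+$ consists of two subsheaves $\sE_1,\sE_2\subset\sE$ of colength $d$ whose quotients have the same divisor $D$, and a map $\sF\to(\sE_1\cap\sE_2)/\sE(-D)$. Consider the locus where $\sE_0=\sE_1+\sE_2$ has colength $d-j$, so that $\sE_1\cap\sE_2$ has colength $d+j$. Choose successively $\sE_0$, then $\sE_1\subset\sE_0$, then $\sE_2\subset\sE_0$, and then the map. Since $\dv(\sE_0/\sE_2)=\dv(\sE_0/\sE_1)$, the third choice is made in a fibre of $\dv$. By \S\ref{sec:curves}, the locus has dimension at most
\[
n(d-j)+nj+(n-1)j+n(nd-d-j)=N-j.
\]

The locus $j=0$ is the diagonal, so it remains to see that $U$ is dense in $Y_+$. The bound on the fibres of $\dv$ shows that quotients with reduced divisor are dense in $\Quot(\sE,d)$. Over such a quotient, $\tau$ is a $d$-tuple of maps from $\sF(x)$ to a hyperplane in $\sE(x)$, and a general such map has corank one.
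\end{proof}

\begin{proposition}\label{prop:dual}
In setting {\rm(A)} there is an isomorphism
\[
\CH_k(\Quot(\sG,d))\simeq\CH_k(\Quot(\sK\oplus\sO_C^{\oplus r},d)).
\]
\end{proposition}

\begin{proof}
Replacing $\GG$ by $\GG\oplus\sO_C^{\oplus r}[1]$, we may assume $r=0$. Suppose first that $\GG$ has a global presentation $\sigma\colon\sF\to\sE$. Then $\sigma|_D$ is a section $C^{(d)}\to H$, and the base changes of $Y_+$ and $Y_-$ along it are $\Quot(\sG,d)$ and $\Quot(\sK,d)$. By Lemma \ref{lem:small} and Proposition \ref{prop:flop}, the class $\gamma$ induces the required isomorphism. It commutes with proper pushforward in $X$.

Suppose next that $X$ is quasi-projective. Then global presentations exist, and we claim that the isomorphism does not depend on the choice. By the resolution property, any two presentations receive quasi-isomorphisms from a third one $\sigma'\colon\sF'\to\sE'$. After adding acyclic summands to it, we may take these to be termwise surjective. So it suffices to compare $\sigma$ with such a $\sigma'$. The kernel of $\sigma'\to\sigma$ is of the form $\Id\colon\sP\to\sP$.

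Let $H'$ be the space built from $\sE',\sF'$, and let $H''\subset H'$ be the subscheme of maps that restrict to the identity on $\sP|_D$. Passing to the quotient by $\sP$ is an affine bundle $H''\to H$, and it changes neither $\Coker\tau$ nor $\Coker\tau^\vee$. Hence the two small flops have the same base change to $H''$. This base change is a small flop, because $H''\to H$ is smooth. By Proposition \ref{prop:flop} the two classes $\gamma$ agree over $H''$. As $\sigma'|_D$ lands in $H''$, the claim follows.

For general $X$, Chow's lemma and Noetherian induction give an envelope $X'\to X$ with $X'$ quasi-projective. Then $X''=X'\times_XX'$ is quasi-projective too. For every $X$-scheme $V$ the sequence
\[
\CH_k(V\times_XX'')\xrightarrow{p_{1*}-p_{2*}}\CH_k(V\times_XX')\to\CH_k(V)\to0
\]
is exact \cite[\S1]{Kim}. By the claim, the isomorphisms over $X''$ and $X'$ commute with both $p_{1*}$ and $p_{2*}$. So they induce an isomorphism over $X$.
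\end{proof}

It remains to remove the trivial summand. The stratification below is the one used for vector bundles in \cite{Bif,BFP}. Our schemes are singular, so we split the excision sequences by hand.

\begin{lemma}\label{lem:split}
For any coherent sheaf $\sK$ on $C$ there is an isomorphism
\[
(\psi_e)_e\colon\CH_k(\Quot(\sK\oplus\sO_C,d))\xrightarrow{\sim}\bigoplus_{e=0}^d\CH_{k-e}\big(\Quot(\sK,e)\times_XC^{(d-e)}\big).
\]
\end{lemma}

\begin{proof}
Write $\shQ=\Quot(\sK\oplus\sO_C,d)$ and $Z_e=\Quot(\sK,e)\times_XC^{(d-e)}$. Let $T$ be the universal quotient and $t\colon\sO\to T$ its section. Let $\shQ_e\subset\shQ$ be the closed subscheme, defined by a Fitting ideal, where $\Coker(\sK\to T)$ has length $\ge d-e$. On $S_e=\shQ_e\setminus\shQ_{e-1}$ this cokernel is $\sO_{D'}$ for a relative divisor $D'$ of degree $d-e$, and the image $T'$ of $\sK$ is flat of length $e$. To give $T$ is then to give $D'$, the quotient $\sK\to T'$, and an arbitrary map $\sO(-D')\to T'$. So $S_e$ is a vector bundle of rank $e$ over $Z_e$.

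Let $R_e\to\shQ$ be the proper scheme of quotients $T\to T_1$ of length $e$ that kill $t$. Put $\sV=\pr^*\pr_*T$ and $\sN=\Ker(\sV\to T)$. The section $t$ lifts canonically to $\sV$. Hence $R_e$ is the zero scheme of a section of the bundle $\pr_*\sHom(\sN\oplus\sO,T_1)$, of rank $(d+1)e$, on $\Quot(\sV,e)$. The latter is smooth over $\shQ$ of relative dimension $de$. Flat pullback followed by the localized top Chern class gives $\theta_e\in A^e(R_e\to\shQ)$.

Define $g_e\colon R_e\to Z_e$ by the quotient $\sK\to T_1$ and the divisor of $\Ker(T\to T_1)$. It is a morphism over $C^{(d)}$, hence proper. Put $\psi_e=g_{e*}\theta_e$.

The sheaf $T_1$ is a quotient of the image of $\sK$, so $R_e$ is empty over $\shQ_{e-1}$. Over $S_e$ the map $T'\to T_1$ is an isomorphism, so $R_e\times_\shQ S_e$ is the zero section $Z_e\subset S_e$. Inside $\Quot(\sV,e)|_{S_e}$ it is a section of the projection to $Z_e$, which is smooth of relative dimension $(d+1)e$. So it is regularly embedded of the expected codimension. By \cite[Proposition 6.5]{Ful}, $\theta_e\colon\CH_k(S_e)\to\CH_{k-e}(Z_e)$ is inverse to flat pullback.

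Let $G_e\subset\CH_k(\shQ)$ be the image of $\CH_k(\shQ_e)$. We have shown that $\psi_e$ kills $G_{e-1}$, and that the composite
\[
\CH_k(S_e)\twoheadrightarrow G_e/G_{e-1}\xrightarrow{\psi_e}\CH_{k-e}(Z_e)
\]
is bijective. Thus $(\psi_e)_e$ is triangular, with isomorphisms on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in setting {\rm(A)}]
Apply Proposition \ref{prop:dual}. Then apply Lemma \ref{lem:split} $r$ times, each time over the fibre product of the symmetric powers already split off. If these are $C^{(f_0)},\dots,C^{(f_{r-1})}$ in order, the total shift is $\sum_{i=0}^{r-1}(d-f_0-\dots-f_i)=re+\sum_iif_i$.
\end{proof}

\subsection{Second approach: quivers}
Adding an identity map to $\sigma$ changes none of $\sG,\sK,r$, so we assume $a,b\ge d$. Since $X$ is quasi-projective, the bundles $E_i,F_i$ are pulled back along a morphism $X\to X_0$, where $X_0$ is a product of Grassmannians and a projective space. Both $X_0$ and the bundles on it are defined over the prime field. We work over $X_0$.

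A {\em triple} $y=(T,v,w)$ over a point of $X_0$ is a representation $T$ with linear maps $v_i\colon E_i\to T_i$ and $w_i\colon T_i\to F_i$. Let $Y_+(e)$ be the moduli space of triples of dimension $e$ such that the image of $v$ generates $T$. Let $Y_-(e)$ be the moduli space of those such that $w$ kills no nonzero submodule. Then
\begin{equation}\label{eqn:Y}
Y_+(e)=\Tot_{\Quot(\sE,e)}\Big(\bigoplus_i\sHom(T_i,F_i)\Big),\qquad
Y_-(e)=\Tot_{\Quot(\sF^\vee,e)}\Big(\bigoplus_i\sHom(E_i,T_i)\Big),
\end{equation}
where the universal quotient of $\sF^\vee$ is the linear dual of $T$. Locally on $X_0$, the two Quot schemes are products with $\Hilb(a,e)$ and $\Hilb^{\rm op}(b,e)$. In particular $Y_\pm(e)$ are smooth. Linear duality exchanges them and reverses the quiver.

For $c\le d$, let $U_c$ be the common open subset of $Y_+(c)$ and $Y_-(c)$ where both conditions hold. It is irreducible, and it is nonempty since $a,b\ge c$. The {\em minimal model} $m(y)$ of a triple is the submodule generated by $v$, divided by its largest submodule killed by $w$. It lies in some $U_c$, and we call $c$ the {\em type} of $y$. This is the minimal realization of linear systems theory \cite{Kal}.

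Fix $L\ge2|d|$ that also bounds the lengths of the paths occurring in $\sigma$. Put
\[
\Lambda=\Tot_{X_0}\Big(\bigoplus_p\sHom(E_i,F_j)\Big),\qquad B=\Lambda\times M_d,
\]
where $p$ runs over the paths of length $\le L$, and $i,j$ are the start and end of $p$. A triple defines the point $(w_jT_pv_i)_p$ of $\Lambda$. We call the following varieties {\em basic}: $Y=Y_+(d)$, and every product $Y_-(e)\times H$ with $e\le d$, where $H$ is a smooth variety with a proper map to $M_{d-e}$. They map to $B$, using direct sums for the factor $M_d$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $Y$ and $Y_-(e)\times M_{d-e}$ are proper over $B$. Hence so are all basic varieties.
\item The minimal model of a triple of dimension $\le d$ is determined by its point of $\Lambda$.
\item There is an additive functor $\Phi$ on $\Corr_B$, compatible with shifts of dimension, such that
\[
\Phi_k(Y)=\CH_{k-b\cdot d}(\Quot(\sG,d)),\qquad\Phi_k(Y_-(e)\times H)=\CH_{k-a\cdot e}(\Quot(\sK,e)\times H).
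\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v$ generates $T$, then the images of the maps $T_pv$ with $p$ of length $\le|d|$ span $T$. So $Y$ is a vector subbundle of $\Lambda\times_{X_0}\Quot(\sE,d)$, and $\Quot(\sE,d)$ is proper over $X_0\times M_d$. Dually, $Y_-(e)$ is proper over $\Lambda\times M_e$. Finally, the direct sum map is finite.

(2) A triple and its minimal model give the same point of $\Lambda$. Suppose that two minimal triples $(T,v,w)$ and $(T',v',w')$ give the same point. The submodule $T''\subset T\oplus T'$ generated by $(v,v')$ is spanned using paths of length $\le2|d|$, so $w-w'$ kills it. Therefore $T''$ meets $T$ and $T'$ trivially. It surjects onto both, so it is the graph of an isomorphism of triples.

(3) Write $\sigma=\sum_pp\otimes\sigma_p$ with $\sigma_p\colon F_j\to E_i$. On $B\times_{X_0}X$ consider the function $W=\sum_p\operatorname{tr}(\lambda_p\sigma_p)$, where $(\lambda_p)\in\Lambda$. Put $\Phi_k(V)=\Phi_k(V\times_{X_0}X,W)$. This is a functor, since correspondences commute with $0^!$. On triples, $W$ is the pairing of $w$ with $v\sigma\colon\sF\to T$. On the two total spaces \eqref{eqn:Y} it is thus the function defined by the section $v\sigma$, respectively $w^\vee\sigma^\vee$. Their zero schemes are the Quot schemes of $\sG$ and of $\sK$. Now apply Proposition \ref{prop:Cayley}.
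\end{proof}

For $c\le d$ define $a(c)$ and $b(c)$ by
\[
a(c)\cdot f=a\cdot f-\chi(c,f),\qquad b(c)\cdot f=b\cdot f-\chi(f,c).
\]
They lie in $\NN^I$ because $a,b\ge c$, and $a(c)-b(c)=s(c)$. Choose a dense affine open set $U_c^\circ\subset U_c$, defined over the prime field, with two properties. First, all $v_i$ are surjective and all $w_i$ are injective at each of its points. Second, the bundles $T_i$, $\Ker v_i$ and $\Coker w_i$ are trivial on it.

\begin{lemma}\label{lem:strata}
Let $c\le e\le d$ and $V=Y_\pm(e)$. The type is lower semicontinuous on $V$. The points of type $c$ form a smooth locally closed subvariety $V^c$, and $m\colon V^c\to U_c$ is a smooth morphism. Over $U_c^\circ$ the following hold.
\begin{enumerate}
\item $Y_+(e)^c=U_c^\circ\times\Hilb(a(c),e-c)$, and its normal bundle has top Chern class $\pm\eu_{b(c)}$.
\item $Y_-(e)^c=U_c^\circ\times\Hilb^{\rm op}(b(c),e-c)$, and its normal bundle has top Chern class $\pm\eu_{a(c)}$.
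\end{enumerate}
In both cases the map to $\Lambda$ factors through $U_c^\circ$, and the map to $M_e$ is given by direct sum.
\end{lemma}

\begin{proof}
By duality we take $V=Y_+(e)$. The type is the vector of ranks of the bundle maps $(wT_p)_p\colon T_i\to\bigoplus_pF_j$, so it is lower semicontinuous.

Consider the scheme of pairs $(y,T_1)$, where $T_1\subset T$ is a submodule of dimension $e-c$ killed by $w$. It is proper over $V$. Over the open set of points of type $\ge c$, the induced map from $T_0=T/T_1$ to $\bigoplus_pF_j$ is injective on each fibre. So $T_1$ is the kernel of $(wT_p)_p$, also in families. Over this open set the scheme of pairs is therefore a proper monomorphism, that is, a closed subscheme. This is $V^c$, and $m$ sends a pair to the triple on $T_0$.

Thus $V^c$ is the quotient of an open set of block triangular triples by a parabolic subgroup. The map $m$ is induced by a linear surjection of triples and by the projection of this subgroup to a diagonal block, so it is smooth. Comparing with all triples and the full group, the class of the normal bundle in $K_0$ is
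\[
\sum_i[\sHom(T_{1,i},F_i)]+\sum_{i\to j}[\sHom(T_{1,i},T_{0,j})]-\sum_i[\sHom(T_{1,i},T_{0,i})].
\]
Over $U_c^\circ$ this equals $\sum_ib(c)_i[T_{1,i}^\vee]$.

Finally, a point of $V^c$ over a given point of $U_c$ is the same as a quotient $T_1$ of $\Ker(\sE\to T_0)$ of dimension $e-c$. Over $U_c^\circ$ we can split $E_i=T_{0,i}\oplus\Ker v_i$. By \eqref{eqn:std},
\[
\Ker(\sE\to T_0)\simeq\bigoplus_iA\varepsilon_i\otimes\Ker v_i\ \oplus\ \bigoplus_{i\to j}A\varepsilon_j\otimes T_{0,i}.
\]
This is the constant family of projective modules of rank $a(c)$, which gives the product decomposition. The last assertion holds because $T$ and $T_0\oplus T_1$ have the same semisimplification.
\end{proof}

For $e\in\shR$ put $Z_e=Y_-(e)\times\Hilb(s(e),d-e)$, and let $Z=\coprod_{e\in\shR}Z_e$. Call a basic variety $Y_-(c)\times H$ {\em null} if $c\notin\shR$. By Lemma \ref{lem:basic}(3), $\Phi$ vanishes on null varieties.

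\begin{proposition}\label{prop:wall}
There are correspondences $u_e\in\Corr_B(Z_e,Y)$, raising dimensions by $b(e)\cdot(d-e)$, whose sum $u\colon Z\to Y$ is invertible modulo the correspondences that factor through a finite disjoint union of null varieties.
\end{proposition}

\begin{proof}
{\em The filtration.} Choose a total order on the vectors $c\le d$ that refines $\le$. Cut each $U_c\setminus U_c^\circ$ into smooth locally closed pieces with trivial normal bundles in $U_c$. This is possible over the prime field, which is perfect. List all the pieces, including the $U_c^\circ$, as $\Sigma_1,\dots,\Sigma_t$. We order them first by $c$, and inside $U_c$ so that initial unions are closed and $U_c^\circ$ comes last.

By Lemma \ref{lem:strata}, the points of $Y$ and of $Y_-(e)\times M_{d-e}$ with minimal model in $\Sigma_1\cup\dots\cup\Sigma_{j-1}$ form closed sets. Let $B_j\subset B$ be the complement of their images. By Lemma \ref{lem:basic}(1) and (2), $B_j$ is open, and its preimage in any basic variety is $m^{-1}(\Sigma_j\cup\dots\cup\Sigma_t)$.

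Let $\shD_j$ be the following category. Its objects are finite disjoint unions of basic varieties. Its morphisms are the correspondences between their restrictions to $B_j$, modulo those that factor through null varieties. We adjoin images of idempotents. We construct an invertible $u$ in $\shD_j$, with components of the stated degrees, by descending induction on $j$. The category $\shD_{t+1}$ is zero, and $B_1=B$.

\smallskip
{\em Lifting isomorphisms.} Work over $B_j$. For a basic variety $V$, let $\iota\colon V_0\to V$ be the smooth closed subvariety $m^{-1}(\Sigma_j)$. By \ref{C3}, the functor $\shD_j\to\shD_{j+1}$ is full. Factorizations through null varieties also lift, by the same surjectivity. So the kernel consists of the morphisms $\iota_*x\,\iota^*$.

Call the image of an idempotent $p$ on $V$ {\em inert} if $\iota^*p\,\iota_*=0$. An endomorphism $p\,\iota_*x\,\iota^*p$ of an inert object has square zero. By lifting an inverse we conclude:
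\begin{itemize}
\item[$(\dagger)$] a morphism between inert objects that is invertible in $\shD_{j+1}$ is invertible in $\shD_j$.
\end{itemize}
Now suppose $u$ is given over $B_{j+1}$, and extend it to $B_j$ by taking closures of cycles. Let $\Sigma_j\subset U_c$. There are three cases.

\smallskip
{\em Case 1: $\Sigma_j\ne U_c^\circ$.} The normal bundle of $V_0$ in $V$ contains its normal bundle in $V^c$, which is trivial of positive rank. By \ref{C2} every basic variety is inert, and $(\dagger)$ applies.

\smallskip
{\em Case 2: $\Sigma_j=U_c^\circ$ and $c\notin\shR$.} By Lemma \ref{lem:strata}, each $V_0$ has the form $U_c^\circ\times H$. This is the restriction to $B_j$ of the null variety $Y_-(c)\times H$. So $\shD_j\to\shD_{j+1}$ is fully faithful, and $u$ is invertible in $\shD_j$.

\smallskip
{\em Case 3: $\Sigma_j=U_c^\circ$ and $c\in\shR$.} Put $Z'=\coprod_{e\ne c}Z_e$. We first check that $Z'$ is inert. A variety $Z_e$ has points of type $c$ only if $e\ge c$. For such $e\ne c$, the support of $e-c$ lies in that of $d-c$, where $a(c)\ge b(c)$ by \eqref{eqn:pos}. So $\iota^*\iota_*=\pm\eu_{a(c)}=0$, by Lemma \ref{lem:strata}(2) and Lemma \ref{lem:euler}(1).

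The variety $Z_c$ is empty over $B_{j+1}$, and over $B_j$ it is $U_c^\circ\times\Hilb(s(c),d-c)$. Moreover $Y_0=U_c^\circ\times\Hilb(a(c),d-c)$. Lemma \ref{lem:strata}(1) and Lemma \ref{lem:euler}(2) give $\kappa\colon Z_c\to Y_0$, a correspondence $\rho$, and a sign $\epsilon$ with $\iota^*\iota_*=\epsilon\,\kappa_*\kappa^*$ on $Y_0$. Define
\[
u_c=\iota_*\rho^t\colon Z_c\to Y,\qquad q=\epsilon\,\rho\,\iota^*\colon Y\to Z_c.
\]
Then $u_c$ has the stated degree, and $qu_c=\rho\,\kappa_*\kappa^*\rho^t=\Id$. Hence $Y\simeq Z_c\oplus Y'$, where $Y'$ is the image of the idempotent $p=\Id-u_cq$. The object $Y'$ is inert, because
\[
\iota^*u_cq\,\iota_*=\epsilon\,\kappa_*(\kappa^*\rho^t)(\rho\,\kappa_*)\kappa^*=\epsilon\,\kappa_*\kappa^*=\iota^*\iota_*.
\]
In $\shD_{j+1}$ we have $Z'=Z$ and $Y'=Y$. So $(\dagger)$ shows that $pu\colon Z'\to Y'$ is invertible in $\shD_j$. The map $u\colon Z_c\oplus Z'\to Z_c\oplus Y'$ is triangular with diagonal entries $\Id$ and $pu$, and is therefore invertible.
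\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in setting {\rm(B)}]
Since $\Phi$ vanishes on null varieties, $\Phi(u)$ is an isomorphism. By Lemma \ref{lem:basic}(3), its target is $\CH(\Quot(\sG,d))$, and its source is the sum of the groups $\CH(\Quot(\sK,e)\times\Hilb(s(e),d-e))$. On the summand $e$ it raises dimensions by
\[
a\cdot e+b(e)\cdot(d-e)-b\cdot d=r\cdot e-\chi(d-e,e).\qedhere
\]
\end{proof}

\subsection{First examples}

\subsubsection{Projectivizations}
Take $d=1$ in (A). Then $\Quot(\sG,1)=\PP(\sG)$ and $C^{(1)}=C$. For a complex on any scheme $X$, pull back to $C=X\times\mathbb A^1$. By homotopy invariance we obtain \eqref{eqn:proj}, with no hypothesis on $X$ or on the degeneracy loci.

We also recover the maps of \cite{J19}. Assume a global presentation is given, and put $\sN=\Ker(\sE\to\sO_{\PP(\sE)}(1))$. The scheme $Y_+\times_HY_-$ is cut out of $Y_+\times_C\PP(\sF^\vee\oplus\sO^{\oplus r})$ by a section of $\sN\boxtimes\sO(1)$. By uniqueness in Proposition \ref{prop:flop}, $\gamma$ is flat pullback followed by the localized top Chern class of this section. The maps obtained from Lemma \ref{lem:split} are Gysin restriction to $\PP(\sK)$, and pushforward to $C$ after multiplying by $c_1(\sO(1))^i$, for $0\le i<r$. So one component of our isomorphism is the refined correspondence $\PP(\sG)\times_C\PP(\sK)$. The others are
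\[
\beta\longmapsto\pi_*(c_i(\sN-\sF)\cap\beta)=(-1)^i\sum_{j=0}^i(-1)^jc_j(\GG)\cap\pi_*(\zeta^{i-j}\cdot\beta),
\]
where $\pi\colon\PP(\sG)\to C$ is the projection and $\zeta=c_1(\sO_{\PP(\sG)}(1))$. Up to sign these are the projections in \cite[Theorem 4.1]{J19}.

\subsubsection{Grassmannians and a non-symmetric quiver}
For one vertex and no arrows, $\Hilb(r,f)$ is the Grassmannian of $f$-dimensional quotients of $\kk^r$, and the shift in \eqref{eqn:B} is $e(r-d+e)$. This is the formula of \cite{J20}.

For the quiver $1\to2$ we have $s(e)=(r_1-e_2,\,r_2+e_1)$. Take $\sigma=0\colon A\varepsilon_1\to A\varepsilon_1$ over a point, so that $r=0$. Then $\sG$ has dimension $(1,1)$ and $\sK$ has dimension $(1,0)$. The point $\Quot(\sG,(1,1))$ is matched by the summand $e=(1,0)$, for which $s(e)=(0,1)$. With $r$ in place of $s(e)$, the sum \eqref{eqn:B} would be zero.

\subsubsection{Higher dimensions and singular curves}
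Formula \eqref{eqn:A} makes sense for any projective morphism $C\to X$, if $C^{(f)}$ is read as $\Hilb^f(C/X)$.

\begin{proposition}\label{prop:sharp}
Let $X=\Spec\CC$, $r=1$ and $d=2$. The formula of setting {\rm(A)} fails for $C=\PP^m$ with $m\ge2$, and for every singular integral curve $C\subset\PP^2$.
\end{proposition}

\begin{proof}
The sum \eqref{eqn:A} is
\[
\CH_k(\Hilb^2C)\oplus\CH_{k-1}(\PP(\sK)\times C)\oplus\CH_{k-2}(\Quot(\sK,2)).
\]

For $C=\PP^m$, let $\sG$ be the ideal of a linear subspace $\Pi$ of codimension two. Then $\PP(\sK)=\Pi$, and $\PP(\sG)$ is the blowup along $\Pi$. For a smooth projective cellular variety $V$ of dimension $\ge2$, the blowup formula for the diagonal of $V\times V$ gives $\rank\CH_1(\Hilb^2V)=\rank\CH_1(V)+1$. So for $k=1$ the sum has rank $3$, and $\CH_1(\Hilb^2\PP(\sG))$ also has rank $3$.

Sending a subscheme $\xi$ to the quotient $\sG\to\pi_*(\sO(1)|_\xi)$ defines a morphism $\Hilb^2\PP(\sG)\to\Quot(\sG,2)$. It is surjective, because a sheaf of length two is either the structure sheaf of a subscheme or of the form $\CC(x)^{\oplus2}$. It contracts the Hilbert scheme of a fibre over a point of $\Pi$. So pushforward on $\CH_1\otimes\QQ$ is surjective and not injective. Hence $\CH_1(\Quot(\sG,2))$ has rank at most $2$.

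For a plane curve $C$ with a singular point $x$, restrict to $C$ the Koszul resolution of the ideal $\sI_x\subset\sO_{\PP^2}$. Then $\sG=\sI_x\otimes\sO_C$ and $\sK=\CC(x)$, and for $k=2$ the sum is $\ZZ^2$. Divide $\Quot(\sG,2)$ according to the length of the quotient at $x$. Lengths $0$ and $1$ give $(C\setminus x)^{(2)}$ and $\PP^1\times(C\setminus x)$. For length $2$, the equation of $C$ lies in $\sI_x^2$, so it kills every such quotient of $\sI_x$. This piece is therefore the punctual Hilbert scheme of length $3$ of $\PP^2$ at $x$. All three pieces have dimension two, so $\CH_2(\Quot(\sG,2))$ has rank at least $3$.
\end{proof}

\section{Applications}

\subsection{Parabolic Hilbert schemes}\label{sec:par}
Let $S$ be a smooth quasi-projective surface over $\CC$, let $\ell\subset S$ be a smooth closed curve, and let $S^{[n]}$ be the Hilbert scheme of $n$ points. The parabolic Hilbert scheme of depth one is
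\[
\Par(n,d)=\{(J,J')\in S^{[n]}\times S^{[n+d]}\mid J(-\ell)\subset J'\subset J\}.
\]
It is smooth when $S$ is projective \cite[Corollary 2.1]{Moc}.

\begin{corollary}\label{cor:par}
For all $n,d,k\ge0$ there are isomorphisms of integral Chow groups
\begin{align*}
\CH_k(\Par(n,d))&\simeq\bigoplus_{e=0}^{\min\{n,d\}}\CH_{k-e}\big(\Par(n-e,e)\times\ell^{(d-e)}\big)\\
&\simeq\bigoplus_f\CH_{k-w(f)}\Big(S^{[n-w(f)]}\times\prod_{j\ge0}\ell^{(f_j)}\Big).
\end{align*}
Here $f=(f_0,f_1,\dots)$ runs over the sequences in $\NN$ with $\sum f_j=d$ and $w(f):=\sum jf_j\le n$. If $S$ is projective, the same decompositions hold for integral Chow motives.
\end{corollary}

\begin{proof}
Take $X=S^{[n]}$ and $C=X\times\ell$. The universal ideal $\sI_Z$ on $X\times S$ has homological dimension $\le1$. Let $\GG$ be its derived restriction to $C$. Then $r=1$ and $\Quot(\sG,d)=\Par(n,d)$, while $\sK=\sExt^2(\sO_Z,\sO)|_C$.

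The functor $\sExt^2(-,\sO)$ is an exact duality on flat families of finite length sheaves on $S$, and it preserves annihilators. So $\Quot(\sK,e)$ parametrizes the subsheaves of $\sO_Z$ of length $e$ that have flat quotient and are killed by the ideal of $\ell$. This scheme is $\Par(n-e,e)$, and Theorem \ref{thm:main} gives the first isomorphism.

The same argument applies after taking the product with any scheme, so we can iterate until we reach $\Par(n',0)=S^{[n']}$. The terms are indexed by sequences $d=e_0\ge e_1\ge\cdots$ with $e_1+e_2+\dots\le n$. Putting $f_j=e_j-e_{j+1}$ gives the second isomorphism. The statement on motives follows from Corollary \ref{cor:motive}.
\end{proof}

\subsection{Quiver Grassmannians}\label{sec:AR}
Let $Q$ have no oriented cycles, and let $T$ be a finite-dimensional representation, with Auslander--Reiten translate $\tau T$. Write $\Gr^d(T)$ for the scheme of quotients of dimension $d$, and $\Gr_e(T)$ for the scheme of submodules of dimension $e$. Every projective variety occurs in this way \cite{Rei}, so smoothness cannot be assumed.

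\begin{corollary}
Define $s(e)$ by $s(e)\cdot f=\chi(\underline{\dim}\,T-e,f)+\chi(f,e)$. Assume that $s(e)\ge0$ on the support of $d-e$ for every $e\le d$ with $\Gr_e(\tau T)\ne\emptyset$. Then, summing over these $e$,
\[
\CH_k(\Gr^d(T))\simeq\bigoplus_e\CH_{k-\chi(\underline{\dim}\,T-d+e,\,e)}\big(\Gr_e(\tau T)\times\Hilb(s(e),d-e)\big).
\]
The assumption holds for all $d$ after adding a large enough projective summand to $T$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to a minimal projective resolution of $T$. Then $r\cdot f=\chi(\underline{\dim}\,T,f)$, and the linear dual of $\sK$ is $\tau T$. A projective summand increases $r$ by its rank and does not change $\tau T$.
\end{proof}

\subsection*{Further speculations}
\begin{enumerate}[leftmargin=*]
\item Formula \eqref{eqn:B} suggests a semiorthogonal decomposition with the same terms, which would extend \cite{Tod} to non-symmetric quivers. We have not proved one.
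\item When \eqref{eqn:pos} fails, neither part of Lemma \ref{lem:euler} need apply to the Euler classes of Lemma \ref{lem:strata}. We do not know what replaces the direct sum \eqref{eqn:B} in that case.
\end{enumerate}

\end{document}
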